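\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec,tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ev}{\operatorname{ev}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\size}[1]{\lVert #1\rVert}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
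\end{center}

\begin{center}
{\Large THE CONSISTENCY PROBLEM FOR PLANAR SKEIN THEORIES}

\bigskip\hrule height 1.5pt\bigskip

\begin{minipage}{14cm}\small
\noindent\textbf{Abstract --}
A skein theory presents a spherical category by planar generators and local relations. An evaluation algorithm shows that every closed diagram is a multiple of the empty one, and the consistency problem asks whether the empty diagram is non-zero. We study this problem for theories that are evaluated by size-reducing rules and that have finitely many irreducible diagrams with each boundary. Given a bound on the size of these diagrams, we show that consistency is equivalent to a computable finite list of polynomial equations, with no confluence hypothesis. Without the bound, we prove that consistency is undecidable, even when every vertex has valence at most three and every rule rewrites at most seven vertices.

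\medskip
\noindent\textbf{M.S.C. 2020 -- 18M30, 68Q42, 03D35, 20F06, 20F10.}
\end{minipage}
\end{center}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section*{Introduction}

Kuperberg \cite{Kup} described the representation categories of the quantum groups of rank two by trivalent graphs modulo local relations, and Jones \cite{Jon} developed such presentations for planar algebras. In building a category this way, one first finds an algorithm that reduces every closed diagram to a scalar. One must then prove that different reductions give the same scalar, since otherwise the whole category is zero. This second step is the \emph{consistency problem}. The aim of this paper is to decide whether it can be solved algorithmically under the hypotheses familiar from Kuperberg's spiders: the rules reduce the size, they evaluate every closed diagram, and they leave a finite spanning set in each space of morphisms. We show that it cannot, and that it can as soon as one further integer is supplied.

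\subsubsection*{Consistency proofs}
Consistency has mostly been established one theory at a time. For the $D_{2n}$ planar algebras, Morrison, Peters and Snyder \cite{MPS1} check that their algorithm does not depend on its choices. The extended Haagerup planar algebra is constructed inside a graph planar algebra \cite{BMPS}. Consistency is also a central step in Liu's work on Yang--Baxter relations \cite{Liu}, and existence is a separate question from uniqueness in the classification of trivalent categories \cite{MPS2} and in the study of the quantum exceptional series \cite{MST}.

The main general method is confluence, in the tradition of Newman \cite{New} and Bergman \cite{Ber}. It was developed for graphs up to isotopy by Sikora and Westbury \cite{SW}, and for linear monoidal categories by several authors, see \cite{Dup,Sch,BS}. Confluence shows that the irreducible diagrams form a basis. It is sufficient for consistency but not necessary: two reductions of a diagram with boundary may disagree, while their difference vanishes in every closed diagram. We have not found in the literature either a complete test for consistency or a proof that none exists.

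\subsubsection*{A finite test on the sphere}
We call a skein theory \emph{evaluating} if one of its size-reducing rules applies to every connected diagram on the sphere having a vertex. It is of \emph{finite type} if, for each $n$, the irreducible diagrams with at most $n$ boundary points have bounded size. Their largest size is written $b(n)$. We replace critical pairs by \emph{critical spheres}. These are the closed diagrams in which two rules overlap and no rule applies away from the overlapping pair.

\begin{quote}
\textbf{Theorem \ref{T:Test}.} \emph{Let $T$ be an evaluating skein theory of finite type over a commutative ring $A$. Its module of closed diagrams is $A/I$, where $I$ is generated by the discrepancies of the finitely many critical spheres and by finitely many evaluations of the unoriented relations. These generators can be computed from $T$ and an upper bound for one value $b(n_T)$.}
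\end{quote}

\subsubsection*{Undecidability}
The main result says that this upper bound cannot be dispensed with.

\begin{quote}
\textbf{Theorem \ref{T:Main}.} \emph{There is a finitely presented group $G$ with unsolvable word problem, and an algorithm sending each non-empty word $w$ to an evaluating skein theory $T_w$ of finite type, such that $T_w$ is consistent if and only if $w\neq 1$ in $G$.}
\end{quote}

It follows that no system of mechanically checkable certificates, be they completions or explicit models, covers all consistent theories of this kind. The function $b$ plays the part that the Dehn function plays for the word problem.

The closest earlier results that we know are the undecidability of ground confluence for terminating term rewriting \cite{KNO}, and of confluence for terminating graph rewriting \cite{Plu} and cycle rewriting \cite{Cam}. They do not require every closed object to reduce to a scalar, nor the irreducible objects with a given boundary to be finite in number. These two requirements are the difficulty here, since they must hold whatever the answer for $w$ is. Our proof uses a group of Collins and Miller \cite{CM} and the classical technique of corridors in van Kampen diagrams. To these we add rules that absorb a diagram into a growing hole, and that give the value zero when there are two holes. The theories $T_w$ have many edge labels, and we do not treat the case of a single unlabelled trivalent vertex.

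\subsubsection*{Organization of the paper}
Section \ref{S:Prelim} fixes the definitions. Section \ref{S:Test} proves the finite test. In Section \ref{S:Undec} we turn words into tile systems, and tile systems into skein theories, and we deduce the undecidability theorem.

\section{Preliminaries}\label{S:Prelim}

Throughout, $A$ is a non-zero commutative ring. Discs and spheres are oriented. We refer to \cite{Sel} for the graphical calculus of pivotal and spherical categories.

\subsection{Skein theories}

\subsubsection{Signatures and diagrams}
A \emph{signature} consists of a finite set $\Lambda$ of \emph{labels} with an involution $a\mapsto a^*$, and a finite set of \emph{vertex types}. Each vertex type $v$ has a non-empty word $\partial v$ in $\Lambda$, a group of cyclic rotations preserving this word, and a positive integer \emph{weight}. The rotation groups are trivial unless we say otherwise.

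A \emph{diagram} is a finite graph embedded in a disc or in the sphere. It may contain circles, and its edges may end transversally on the boundary of the disc. These \emph{boundary points} are not counted as vertices. Each oriented edge or circle has a label, and reversing the orientation applies the involution. Each vertex has a type $v$. Its half-edges are numbered counterclockwise, up to the rotation group of $v$, so that their outgoing labels spell $\partial v$. The outgoing labels at the boundary points spell the \emph{boundary word}. Diagrams are taken up to isotopy fixing the boundary.

A component is \emph{closed} if it has no boundary point. The \emph{size} $\size{D}$ of a diagram is the sum of the weights of its vertices. Given bounds on the size and on the number of boundary points, there are finitely many diagrams in the disc without closed components, and finitely many connected diagrams on the sphere. They can be listed as combinatorial maps.

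\begin{definition}
A \emph{skein theory} $T$ over $A$ consists of a signature and of:
\begin{enumerate}[{\bf i)}]
\item \emph{loop values} $\delta_a=\delta_{a^*}\in A$, for $a\in\Lambda$;
\item a finite set of \emph{rules} $L\to\sum_i c_iL_i$, where $c_i\in A$, the diagram $L$ in the disc is connected and has a vertex, and each $L_i$ has the boundary of $L$ and satisfies $\size{L_i}<\size{L}$;
\item a finite set of \emph{equations} $e=0$, where $e$ is a linear combination of diagrams in the disc with a common boundary.
\end{enumerate}
\end{definition}

The equations are not oriented and are subject to no condition on sizes.

\subsubsection{The presented category}\label{SSS:Category}
For a word $u$, let $\C_T(u)$ be the free $A$-module on the diagrams in the disc with boundary word $u$, modulo the following relations, each imposed inside every sub-disc:
\begin{enumerate}[{\bf i)}]
\item a circle with label $a$ equals $\delta_a$ times the empty diagram;
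\item two closed diagrams are equal if they become isotopic in the sphere;
\item the two sides of each rule are equal, and each equation holds.
\end{enumerate}
These modules are the spaces of morphisms of the spherical category presented by $T$. We write $\C_T(1)$ for the module of closed diagrams and $\varnothing$ for the empty diagram. The theory is \emph{consistent} if $\varnothing\neq0$ in $\C_T(1)$. If it is not, then all the $\C_T(u)$ are zero.

\subsection{Rewriting up to isotopy}

\subsubsection{Redexes}
A \emph{redex} $o$ of a diagram $D$ is a rule $L\to\sum c_iL_i$ together with an orientation-preserving embedding of the disc of $L$, under which the preimage of $D$ is $L$. Redexes are taken up to isotopy through such embeddings. We write $D[o]$ for the linear combination obtained by replacing $L$ with $\sum c_iL_i$.

The \emph{core} of $o$ is the union of the vertices of $L$, of the edges of $L$ joining two vertices, and of the faces of $L$ that do not touch the boundary circle. It is connected, and the disc of $o$ can be shrunk into any neighbourhood of it. Two redexes are \emph{disjoint} if they have no vertex in common. Their cores are then disjoint, so the two replacements commute. A redex of a connected diagram is determined by its rule and by the image of one half-edge of $L$. Hence such a diagram has finitely many redexes.

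\begin{definition}
A skein theory $T$ is \emph{evaluating} if every connected diagram on the sphere with at least one vertex has a redex. A diagram in the disc is \emph{irreducible} if it has no redex and no closed component. We write $b(n)$ for the supremum of the sizes of the irreducible diagrams with at most $n$ boundary points. The theory is of \emph{finite type} if $b(n)$ is finite for every $n$.
\end{definition}

\subsubsection{The evaluation map}
Let $T$ be evaluating. Choose a redex $o_D$ in each connected diagram $D$ on the sphere that has a vertex. We define a linear map $\ev$ from closed diagrams to $A$, by induction on the size:
\begin{enumerate}[{\bf i)}]
\item $\ev(D)$ is the product of the values of the components of $D$, each regarded on the sphere;
\item the value of a circle with label $a$ is $\delta_a$;
\item $\ev(D)=\ev(D[o_D])$ if $D$ is connected and has a vertex.
\end{enumerate}
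This map may depend on the choices made.

\begin{lemma}\label{L:Span}
If $T$ is evaluating, then $D=\ev(D)\,\varnothing$ in $\C_T(1)$ for every closed diagram $D$. Each $\C_T(u)$ is spanned by irreducible diagrams.
\end{lemma}

\begin{proof}
We use induction on the size and then on the number of components. A non-empty closed diagram $D$ has a component $C$ lying in a sub-disc that meets no other component. If $C$ is a circle, we remove it. Otherwise we regard $C$ on the sphere, and choose a point outside $C$ and outside the disc of $o_C$. Relation {\bf ii)} of \ref{SSS:Category} lets us redraw $C$ with this point at infinity, after which we can apply $o_C$. Neither operation changes the value of $\ev$, and the first claim follows. For the second, we remove closed components in this way and apply rules, each of which lowers the size.
\end{proof}

In particular, the spaces of morphisms of an evaluating theory of finite type over a field are finite-dimensional.

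\section{A finite test for consistency}\label{S:Test}

In this section $T$ is an evaluating skein theory of finite type. We compute $\C_T(1)$ from finitely many closed diagrams.

\subsection{Critical spheres}

\begin{definition}
A \emph{critical sphere} is a triple $(D,o,o')$, where $D$ is a connected diagram on the sphere, $o$ and $o'$ are redexes of $D$ with a common vertex, and no redex of $D$ is disjoint from both. Its \emph{discrepancy} is $\ev(D[o])-\ev(D[o'])$.
\end{definition}

Let $m$ be the largest size of a left-hand side. Let $\ell$ be the largest sum of the valences of the vertices of a left-hand side.

\begin{lemma}\label{L:Bound}
Every critical sphere satisfies $\size{D}\leq 2m+2\ell\, b(2\ell)$.
\end{lemma}

\begin{proof}
The union $U$ of the two cores is a connected subcomplex of the cell decomposition of the sphere given by $D$. The complement of a thin regular neighbourhood of $U$ is therefore a disjoint union of discs. Each point of $D$ on their boundaries comes from a different half-edge at a vertex of $U$, so there are at most $2\ell$ such points.

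Since $D$ is connected, the diagram in each of these discs has no closed component, and at most $2\ell$ of them are non-empty. A redex in one of them would be disjoint from $o$ and $o'$. So they are irreducible, and each has size at most $b(2\ell)$. The vertices of $U$ have total weight at most $2m$.
\end{proof}

\subsection{The module of closed diagrams}

\subsubsection{The consistency ideal}
If $e=0$ is an equation and $Y$ is a diagram in the disc with the opposite boundary, we write $\langle e,Y\rangle$ for the combination of diagrams on the sphere obtained by gluing. Let $I_0\subseteq A$ be the ideal generated by the discrepancies of the critical spheres. Let $I$ be generated by $I_0$ and the elements $\ev\langle e,Y\rangle$ with $Y$ irreducible. Let $n_T$ be the maximum of $2\ell$ and of the numbers of boundary points of the equations.

\begin{theorem}\label{T:Test}
The map $\ev$ induces an isomorphism $\C_T(1)\simeq A/I$. The above generators of $I$ are finite in number. They can be computed, as polynomials with integer coefficients in the coefficients and loop values of $T$, from $T$ and any integer $B\geq b(n_T)$.
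\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{L:Invariance}
For every closed diagram $D$ and every redex $o$ of $D$, we have $\ev(D[o])\equiv\ev(D)$ modulo $I_0$.
\end{lemma}

\begin{proof}
We use induction on $\size{D}$. A redex lies in one component, and $\ev$ is multiplicative. So we may assume that $D$ is connected, and regard it on the sphere.

Suppose first that $o_1$ and $o_2$ are disjoint redexes of $D$. Every diagram in $D[o_1]$ is smaller than $D$ and still contains $o_2$, and symmetrically. The induction hypothesis gives
\begin{equation}\label{E:Disjoint}
\ev(D[o_1])\equiv\ev(D[o_1][o_2])=\ev(D[o_2][o_1])\equiv\ev(D[o_2])\pmod{I_0}.
\end{equation}
We now compare $o$ with $o_D$. If they are disjoint, we apply \eqref{E:Disjoint}. If some redex is disjoint from both, we apply \eqref{E:Disjoint} twice. In the remaining case $(D,o,o_D)$ is a critical sphere, and its discrepancy belongs to $I_0$. In all cases $\ev(D[o])\equiv\ev(D[o_D])=\ev(D)$.
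\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Test}]
By Lemma \ref{L:Span}, the map $A\to\C_T(1)$ sending $1$ to $\varnothing$ is onto. It kills $I$, because $D[o]=D=D[o']$ and $\langle e,Y\rangle=0$ in $\C_T(1)$.

To obtain an inverse, we check that $\ev$ respects the relations of \ref{SSS:Category} modulo $I$. It respects the first two by definition, and the rules by Lemma \ref{L:Invariance}. An instance of an equation in a closed diagram has the form $\langle e,Y\rangle$, with $Y$ arbitrary. We prove that $\ev\langle e,Y\rangle\in I$ by induction on $\size{Y}$. The closed components of $Y$ contribute a scalar factor, so we may assume that there are none. If $Y$ is irreducible, the element is a generator of $I$. If $Y$ has a redex $o$, then $\ev\langle e,Y\rangle\equiv\ev\langle e,Y[o]\rangle$ by Lemma \ref{L:Invariance}, and induction applies.

Finally, Lemma \ref{L:Bound} shows that the critical spheres have size at most $2m+2\ell B$, and the irreducible diagrams $Y$ that occur have size at most $B$. We can list them all, and evaluate them with any fixed procedure for choosing the redexes $o_D$.
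\end{proof}

\begin{corollary}\label{C:Decidable}
Over $\mathbb{Q}$, consistency is decidable from the pair $(T,B)$. If the coefficients of $T$ lie in $\mathbb{Q}[x_1,\dots,x_k]$, then the points of $\mathbb{C}^k$ at which $T$ is consistent form an algebraic set, whose equations can be computed from $(T,B)$.
\end{corollary}

\begin{proof}
Redexes depend only on the left-hand sides of the rules. Hence the generators of $I$ commute with specialization of the coefficients. Over a field, $T$ is consistent exactly when they all vanish.
\end{proof}

\section{Undecidability of consistency}\label{S:Undec}

In this section we prove the main theorem. We first encode the word problem in the existence of a diagram on the sphere with exactly one special vertex. We then build a skein theory that collapses exactly when such a diagram exists.

\subsection{The main theorem}

\begin{theorem}\label{T:Main}
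There is a finitely presented group $G$ with unsolvable word problem, and an algorithm that associates to each non-empty word $w$ in its generators and their inverses a skein theory $T_w$, with the following properties.
\begin{enumerate}[{\bf i)}]
\item $T_w$ is evaluating and of finite type.
\item $T_w$ has no equations, its loop values are $1$, and its vertices have valence at most three. Each rule rewrites a diagram with at most seven vertices into $0$ or into a single diagram.
\item Over any non-zero commutative ring, $T_w$ is consistent if and only if $w\neq1$ in $G$.
\end{enumerate}
\end{theorem}

The theorem is the combination of Propositions \ref{P:Tiles} and \ref{P:Theory} below.

\subsection{Reduced pictures}

\subsubsection{The group}
We use the following theorem of Collins and Miller \cite{CM}: \emph{there is a finitely presented group with unsolvable word problem that is obtained from a finitely generated free group by finitely many successive HNN extensions, all of whose associated subgroups are finitely generated free groups.} We fix such a group $G=G_r$ and add its stable letters one at a time. Thus $G_0$ is free, and
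\[
G_i=\langle\, G_{i-1},\,t_i \mid t_i^{-1}a_{ij}\,t_i\,b_{ij}^{-1},\ 1\leq j\leq k_i\,\rangle ,
\]
where each of the families of words $(a_{ij})_j$ and $(b_{ij})_j$ freely generates a subgroup of $G_{i-1}$. Each $G_i$ embeds in $G$ \cite[Chapter IV]{LS}. The relators displayed above are said to have \emph{level} $i$.

\subsubsection{Pictures}
Consider the signature whose labels are the generators of $G$ and their inverses, with inversion as involution. For each relator $\rho$ it has two vertex types, with words $\rho$ and $\rho^{-1}$. Its diagrams are the \emph{pictures} over the presentation \cite{BP}. By van Kampen's lemma, a word represents $1$ in $G$ if and only if it is the boundary word of a picture.

A \emph{slot} is a vertex type together with a position in its word. The \emph{mirror} of the $p$-th slot of $\rho^{\pm1}$ is the $p$-th slot from the end of $\rho^{\mp1}$. A \emph{dipole} is an edge joining a slot to its mirror, and a picture is \emph{reduced} if it has no dipole. A neighbourhood of a dipole and its two vertices can be replaced by parallel arcs. So a picture with the fewest vertices for its boundary word is reduced.

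\begin{lemma}\label{L:Pictures}
A reduced picture on the sphere has no vertex. For each $n$, there are finitely many reduced pictures in the disc with $n$ boundary points and no closed component.
\end{lemma}

\begin{proof}
Let $P$ be a reduced picture whose vertices have level at most $i$, with $i\geq1$. Orient the edges with label $t_i^{\pm1}$ so that they read $t_i$. A vertex of level $i$ has one incoming and one outgoing such edge, and the other vertices have none. These edges therefore form disjoint simple curves, called \emph{corridors}.

At a vertex of a corridor, the remaining half-edges spell some $a_{ij}^{\pm1}$ on the right and the corresponding $b_{ij}^{\pm1}$ on the left. Two consecutive vertices with the same $j$ and opposite signs would be joined by a dipole. Thus the two sides of a corridor spell reduced words in the free bases $(a_{ij})_j$ and $(b_{ij})_j$. One side of a closed corridor bounds a disc, so the word on that side is trivial in $G$ and must be empty. Hence a closed corridor has no vertex. On the sphere all corridors are closed, and taking for $i$ the largest level that occurs proves the first claim.

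We prove the second claim for pictures with vertices of level at most $i$, by induction on $i$. For $i=0$ there are no vertices and the claim is clear. Let $i\geq1$, and fix one of the finitely many boundary words of length $n$. There are at most $n/2$ corridors, each joining two boundary points. The right side of a corridor, together with an arc of the boundary circle, bounds a disc. So the element of $G$ that it spells is determined by the boundary word and by the endpoints of the corridor. This element has at most one expression as a reduced word in the $a_{ij}$. The number of vertices of level $i$ is therefore bounded in terms of $n$.

Removing thin neighbourhoods of the corridors leaves at most $n/2+1$ discs. Each carries a reduced picture with vertices of level at most $i-1$, with no closed component and with a bounded number of boundary points. By induction, $P$ has a bounded number of vertices.
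\end{proof}

\subsection{Tile systems}

\begin{definition}
A \emph{tile system} is a signature whose vertex types have valence at most three and are divided into \emph{ordinary} and \emph{special} ones, such that:
\begin{enumerate}[{\bf (T1)}]
\item every connected diagram on the sphere that has a vertex has a special vertex;
\item for each $n$, there are finitely many diagrams in the disc with $n$ boundary points, no closed component and no special vertex.
\end{enumerate}
It is \emph{solvable} if some connected diagram on the sphere has exactly one special vertex.
\end{definition}

\begin{proposition}\label{P:Tiles}
From a non-empty word $w$ one can compute a tile system $\Theta_w$ that is solvable if and only if $w=1$ in $G$.
\end{proposition}

\begin{proof}
Add to the signature of pictures a vertex type $h$ with word $w^{-1}$, whose slots have no mirror. We modify this signature in two steps.

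\emph{Step 1: excluding dipoles.} Take as new labels the pairs $(\sigma,\tau)$ of slots that carry inverse letters and are not mirrors of each other, with $(\sigma,\tau)^*=(\tau,\sigma)$. Replace a vertex type with slots $\sigma_1,\dots,\sigma_d$ by one type for each word $(\sigma_1,\tau_1)\cdots(\sigma_d,\tau_d)$ in the new labels. The label of an edge joining two vertices now records the slots at its ends. Forgetting this information gives a diagram without dipoles. On connected spherical diagrams with a vertex, this is a bijection onto those without dipoles.

\emph{Step 2: reducing the valence.} Replace each type with word $x_1\cdots x_d$ and $d\geq4$ by $d-2$ types, with words
\[
x_1x_2c_1,\qquad c_1^*x_3c_2,\qquad\dots,\qquad c_{d-3}^*x_{d-1}x_d .
\]
Here $c_p\neq c_p^*$ are \emph{private} labels, used for no other type. A type of valence at most three is regarded as its own only piece. The special types are the first pieces of the types that come from $h$. This defines $\Theta_w$.

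In any diagram, the private edges assemble the pieces into paths. Such a path is either complete, in which case it contracts to one vertex of Step 1, or it reaches the boundary along a private edge. On the sphere all paths are complete, so {\bf (T1)} follows from Lemma \ref{L:Pictures}.

For {\bf (T2)}, take a diagram as in that condition. It has at most $n$ incomplete paths, counting arcs with a private label and no vertex, and their lengths are bounded. Remove thin neighbourhoods of these paths and contract the complete ones. What remains is a bounded number of discs, with a bounded number of boundary points, carrying reduced pictures without closed components. Lemma \ref{L:Pictures} bounds their numbers of vertices.

If $\Theta_w$ is solvable, we obtain a diagram on the sphere with exactly one vertex $h$. The complement of this vertex is a picture with boundary word $w$, so $w=1$. Conversely, let $w=1$. Take a reduced picture with boundary word $w$, delete its closed components, and cap it with $h$. The result is connected and has no dipole, so it gives a diagram over $\Theta_w$ with exactly one special vertex.
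\end{proof}

\subsection{The skein theory of a tile system}

\subsubsection{Walls}
Let $\Theta$ be a tile system. Give all its vertex types the weight $4$. Add two labels $f\neq f^*$ and, for each label $a$ of $\Theta$, a \emph{wall vertex} of weight $1$ with word $f^*af$. The edges labelled $f$ form disjoint oriented simple curves, called \emph{walls}. The third half-edge at a wall vertex is its \emph{leg}, and it lies on the right of the wall. A \emph{chord} is an edge that is a leg at both ends. A \emph{hole} is a face whose boundary is a closed wall and which lies on the left of this wall. In a connected diagram on the sphere, every wall bounds a hole.

\subsubsection{The rules}
The skein theory $T(\Theta)$ has all loop values equal to $1$, no equations, and the following rules, for all choices of labels and vertex types. In each left-hand side the vertices named are distinct, and all half-edges not mentioned run to the boundary.
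\begin{description}
\item[(A)] A wall vertex whose leg ends at an ordinary vertex of valence $d$ is rewritten, together with that vertex, into a wall with $d-1$ vertices. Their legs are the other half-edges of the ordinary vertex, in the same order.
\item[(B)] If a wall edge and a chord bound a two-sided face, the chord and its two vertices are erased.
\item[(Q)] If two wall edges and two chords bound a four-sided face with four distinct vertices, one chord and its two vertices are erased.
\item[(Z)] A hole with at most six vertices, one of whose legs ends at a further wall vertex, is rewritten into $0$.
\item[(H$_0$)] A special vertex is rewritten into $0$.
\item[(H$_1$)] A special vertex of valence $d$ is rewritten into a hole with $d$ vertices, whose legs are the half-edges of the special vertex.
\end{description}
With walls drawn thick, the rules (A), (B) and (Q) look as follows:
\[
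\begin{tikzpicture}[baseline=-2pt]
\draw[very thick,->](0,-.6)--(0,.6);
\draw(0,0)--(.5,0)--(1,.35);\draw(.5,0)--(1,-.35);
\fill(.5,0)circle(2.2pt);
\end{tikzpicture}
\ \to\
\begin{tikzpicture}[baseline=-2pt]
\draw[very thick,->](0,-.6)--(0,.6);
\draw(0,.25)--(.7,.25);\draw(0,-.25)--(.7,-.25);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[baseline=-2pt]
\draw[very thick,->](0,-.6)--(0,.6);
\draw(0,-.3)arc(-90:90:.3);
\end{tikzpicture}
\ \to\
\begin{tikzpicture}[baseline=-2pt]
\draw[very thick,->](0,-.6)--(0,.6);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[baseline=-2pt]
\draw[very thick,->](0,-.6)--(0,.6);
\draw[very thick,->](.7,.6)--(.7,-.6);
\draw(0,.25)--(.7,.25);\draw(0,-.25)--(.7,-.25);
\end{tikzpicture}
\ \to\
\begin{tikzpicture}[baseline=-2pt]
\draw[very thick,->](0,-.6)--(0,.6);
\draw[very thick,->](.7,.6)--(.7,-.6);
\draw(0,0)--(.7,0);
\end{tikzpicture}
\]
Since $d\leq3$, all rules lower the size. They satisfy condition {\bf ii)} of Theorem \ref{T:Main}.

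\begin{proposition}\label{P:Theory}
The theory $T(\Theta)$ is evaluating and of finite type. It is consistent if and only if $\Theta$ is not solvable.
\end{proposition}

We prove the three assertions in turn, after a remark on faces.

\subsubsection{Faces of a diagram made of walls}\label{SSS:Faces}
Consider a diagram all of whose vertices are wall vertices. Assume that it is either connected on the sphere with at least one vertex, or in the disc without closed components. Each vertex has one \emph{left corner}, between its two wall edges, and two right corners. Let $F$ be a face that does not touch the boundary of the disc. If $F$ has a left corner, its boundary follows a wall and $F$ is a hole. Otherwise its boundary alternates between wall edges and chords, so its degree is even. We then call $F$ a \emph{right face}.

A chord has two distinct ends, since a wall vertex has only one leg. So a right face of degree two gives a redex (B). A right face of degree four has distinct wall edges $v_1\to v_2$ and $v_3\to v_4$, and chords $v_2v_3$ and $v_4v_1$. The only possible coincidence among these vertices is $v_1=v_2$, which is equivalent to $v_3=v_4$. Hence either the face gives a redex (Q), or its component is a \emph{dumbbell}, made of two closed walls with one vertex each, joined by a chord.

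We shall also use Euler's formula for a connected trivalent graph on the sphere:
\begin{equation}\label{E:Euler}
\sum_F(6-\deg F)=12 .
\end{equation}

\subsubsection{The theory is evaluating}
Let $D$ be a connected diagram on the sphere with a vertex. If it has a special vertex, then (H$_0$) applies. Otherwise it has a wall vertex, by {\bf (T1)}. If it also has an ordinary vertex, then by connectedness some leg ends at an ordinary vertex, and (A) applies.

Suppose then that all vertices are wall vertices. If there is only one wall, the chords are disjoint arcs in the disc on its right, and an innermost chord gives a redex (B). If there are several walls, \eqref{E:Euler} provides a face of degree at most five. If it is a hole, then by connectedness one of its legs ends on another wall, and (Z) applies. If it is a right face, then (B) or (Q) applies, unless $D$ is a dumbbell, and in that case (Z) applies.

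\subsubsection{The theory is of finite type}
Let $Y$ be irreducible, with at most $n$ boundary points. It has no special vertex, and no edge joins a wall vertex to an ordinary vertex. The components containing ordinary vertices thus form a diagram over $\Theta$, and {\bf (T2)} bounds their total size.

Let $Y'$ be the union of the components containing wall vertices, and assume that it is non-empty. Every component of $Y$ reaches the boundary. So the faces of $Y'$ that do not touch the boundary are faces of $Y$. By \ref{SSS:Faces}, every right face has degree at least six, since a dumbbell would be a closed component.

Call a hole \emph{small} if it has degree at most six, and \emph{large} otherwise. No leg of a small hole ends at a vertex off that hole, because of (Z). Its legs do not all return to it, because $Y$ has no closed component. So each small hole has a leg ending on the boundary, and there are at most $n$ small holes.

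Adding the boundary circle to $Y'$ gives a connected trivalent graph on the sphere. Its faces are the exterior of the disc, at most $n$ \emph{boundary faces} inside the disc, the holes and the right faces. In \eqref{E:Euler}, the exterior and each small hole contribute at most $5$, and each right face contributes at most $0$. Therefore
\[
\sum_{F\text{ boundary face}}\deg F\;+\sum_{F\text{ large hole}}(\deg F-6)\;\leq\;6n+5n+5-12\;\leq\;11n .
\]
A large hole satisfies $\deg F\leq7(\deg F-6)$. The left corner of each wall vertex lies in a hole or in a boundary face. Hence $Y'$ has at most $77n+6n$ vertices, and $b(n)$ is finite.

\subsubsection{Consistency}
For a connected diagram $D$ on the sphere, set $\varphi(D)=1$ if $D$ is a circle, or if $D$ has exactly one wall and no special vertex. Set $\varphi(D)=0$ otherwise. Extend $\varphi$ multiplicatively over components, with $\varphi(\varnothing)=1$, and then linearly. It respects the first two relations of \ref{SSS:Category}. We examine a rule applied in a connected diagram $D$.
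\begin{enumerate}[{\bf i)}]
\item The rules (A), (B) and (Q) keep the diagram connected. They preserve the number of walls and the number of special vertices. If no vertex remains, the result is a single wall. So they preserve $\varphi$.
\item If (Z) applies, then $D$ has at least two walls. If (H$_0$) applies, then $D$ has a special vertex. In both cases $\varphi(D)=0$, as these rules require.
\item If (H$_1$) applies, then $\varphi(D)=0$. The result $D'$ is connected, with one more wall and one special vertex fewer. So $\varphi(D')=0$, unless $D$ has no wall and exactly one special vertex. In that case $\Theta$ is solvable.
\end{enumerate}
If $\Theta$ is not solvable, then $\varphi$ respects all the relations. Since $\varphi(\varnothing)=1$, the theory is consistent.

Suppose that $\Theta$ is solvable, and let $D$ be a connected diagram over $\Theta$ on the sphere with exactly one special vertex. Then $D=0$ by (H$_0$). By (H$_1$) we also have $D=D'$, where $D'$ is connected, with one wall and no special vertex. The rules (Z), (H$_0$) and (H$_1$) do not apply to such a diagram, and the other rules rewrite it into a smaller diagram of the same kind. As the theory is evaluating, $D'$ reduces to a wall without vertices, which equals $\varnothing$. Hence $\varnothing=0$.

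This proves Proposition \ref{P:Theory}. Setting $T_w=T(\Theta_w)$ proves Theorem \ref{T:Main}. \qed

\begin{corollary}
For evaluating skein theories of finite type over $\mathbb{Q}$:
\begin{enumerate}[{\bf i)}]
\item no algorithm halts on exactly the consistent ones, and in particular consistency is undecidable;
\item no algorithm computes, from $T$, an upper bound for $b(n_T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The words equal to $1$ in $G$ can be enumerated. An algorithm as in {\bf i)}, applied to the theories $T_w$, would enumerate the other words, and so solve the word problem of $G$. An algorithm as in {\bf ii)} would decide consistency, by Corollary \ref{C:Decidable}.
\end{proof}

\begin{remark}
The rules of $T(\Theta)$ are not confluent in the disc, since a special vertex reduces both to $0$ and to a hole with legs, which is irreducible. When $w\neq1$, this disagreement is invisible in every closed diagram of $T_w$. When $w=1$, it is detected by a van Kampen diagram for $w$. So the failure of confluence gives no information on consistency, which depends on the ways of closing up a critical pair.
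\end{remark}

\end{document}
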